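\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title{Counting lattice points in definable sets with a coordinate box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a family of bounded subsets of $\R^n$, definable in an o-minimal
structure. Barroero and Widmer estimated the number of points of an arbitrary
lattice in the members of $Z$, with a sharp error term. We give a short proof of
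their theorem from cell decomposition, Fubini's theorem and Minkowski's second
theorem. The main point is that every lattice has a fundamental domain inside a
box whose edges are parallel to the coordinate axes and comparable, in some
order, to the successive minima.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A\subseteq\R^n$ be a bounded measurable set and $\Lambda\subseteq\R^n$ a
lattice of full rank. We want to bound the difference between $|A\cap\Lambda|$
and $\Vol(A)/\det\Lambda$ in terms of the coordinate projections of $A$. For a
subset $I$ of $[n]=\{1,\ldots,n\}$ put $\pi_I(x)=(x_i)_{i\in I}$, and let
$V_I(A)$ be the $|I|$-dimensional Lebesgue measure of $\pi_I(A)$, whenever it
exists. We agree that $V_\emptyset(A)=1$, and we set
$V_j(A)=\sum_{|I|=j}V_I(A)$.

As in \cite{BW}, a positive integer $h$ is called a \emph{Davenport constant}
for $A$ if, for each nonempty $I$, each line parallel to a coordinate axis of
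$\R^{|I|}$ meets $\pi_I(A)$ in a union of at most $h$ intervals. Here a point
counts as an interval. The name refers to the following result from
\cite{Dav51}, which we recall only for comparison.

\begin{theorem}[Davenport]\label{thmDav}
If $A\subseteq\R^n$ is compact with Davenport constant $h$, then
\[
\bigl||A\cap\Z^n|-\Vol(A)\bigr|\leq\sum_{j=0}^{n-1}h^{n-j}V_j(A).
\]
\end{theorem}

Barroero and Widmer found that o-minimality allows one to extend this estimate
to all lattices, uniformly in families of sets.

\begin{definition}
By an o-minimal structure we mean a sequence $(\mathcal S_n)_{n\geq1}$ with the
following properties.
\begin{enumerate}
\item $\mathcal S_n$ is a boolean algebra of subsets of $\R^n$ containing the
semialgebraic sets.
\item If $A\in\mathcal S_m$ and $A'\in\mathcal S_n$, then
$A\times A'\in\mathcal S_{m+n}$.
\item Deleting the last coordinate maps members of $\mathcal S_{n+1}$ to members
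of $\mathcal S_n$.
\item Each member of $\mathcal S_1$ is a finite union of intervals.
\end{enumerate}
\end{definition}

We fix such a structure and call its members \emph{definable}. A definable set
$Z\subseteq\R^{m+n}$ is viewed as the family of its fibers
$Z_T=\{x\in\R^n:(T,x)\in Z\}$, where $T\in\R^m$. The successive minima of
$\Lambda$ for the Euclidean norm $|\cdot|$ are denoted by
$\lambda_1\leq\cdots\leq\lambda_n$. Our purpose is to give a simple proof of
\cite[Theorem 1.3]{BW}, which reads as follows.

\begin{theorem}[Barroero, Widmer]\label{main}
For every definable family $Z\subseteq\R^{m+n}$ with bounded fibers there is a
constant $c_Z$ such that
\[
\left||Z_T\cap\Lambda|-\frac{\Vol(Z_T)}{\det\Lambda}\right|
\leq c_Z\sum_{j=0}^{n-1}\frac{V_j(Z_T)}{\lambda_1\cdots\lambda_j}
\]
for all $T\in\R^m$ and all lattices $\Lambda$ in $\R^n$. The summand with $j=0$
is $1$.
\end{theorem}

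The proof in \cite{BW} sends a reduced basis of $\Lambda$ to the standard basis
and applies Theorem \ref{thmDav}. This change of variables produces projections
of $Z_T$ to arbitrary subspaces, and the main work is to compare these with the
coordinate projections. The comparison uses definable choice, dimension theory,
the reparametrization theorem of Pila and Wilkie, and a theorem of Federer on
the Hausdorff measure of rectifiable sets. Harrison-Migochi and McCulloch
\cite{HM} take the same route to obtain an effective version in sharply
o-minimal structures. The size of $c_Z$ is also the subject of Zwetsloot's
thesis \cite{Zw}.

We keep the given coordinates and adapt the fundamental domain to them. Then
only coordinate projections ever occur, so the comparison, the tools behind it,
and Theorem \ref{thmDav} are all unnecessary. The argument even gives the
slightly finer estimate (\ref{refined}), in which each coordinate is weighted by
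its own successive minimum.

Here is the plan. In Section \ref{geomnumbers} we find a coordinate box $B$,
with edges comparable to the successive minima, whose translates by $\Lambda$
cover $\R^n$. This is a covering version of a lemma of Davenport \cite{Dav36}
(see also \cite[Theorem 3.1]{German}), which provides a box of this shape without
nonzero lattice points. The device of singling out the largest coefficient of a
linear relation is borrowed from the proof of that lemma. The classical argument
with a fundamental domain then bounds the counting error by
$\Vol(\bd(Z_T)+B)/\det\Lambda$, where $\bd$ denotes the topological boundary.

Section \ref{ominimal} contains two consequences of cell decomposition. They
correspond to Lemmas 5.3, 5.4 and 4.1 of \cite{BW}, and the idea of obtaining a
uniform Davenport constant in this way is taken from there. In Section
\ref{geomineq} we bound the volume of a set thickened by a box, treating one
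coordinate at a time, in the spirit of \cite{Dav51}. Related bounds for
neighborhoods and coverings by cubes go back to Vitushkin; see Yomdin and Comte
\cite{YC}, Friedland and Yomdin \cite{FY}, and Schmidt and Zannier \cite{SZ}, who
also apply theirs to count integer points. Theorem \ref{main} is deduced in
Section \ref{proof}.

\section{Geometry of numbers}\label{geomnumbers}

We need two standard facts from \cite[Chapter VIII]{Cassels}. First, $\Lambda$
contains linearly independent vectors of lengths $\lambda_1,\ldots,\lambda_n$.
Second, if $\omega_n$ is the volume of the unit ball in $\R^n$, then Minkowski's
second theorem gives
\begin{equation}\label{minkowski}
\lambda_1\cdots\lambda_n\leq\frac{2^n}{\omega_n}\det\Lambda.
\end{equation}
We write $\|x\|_1=|x_1|+\cdots+|x_n|$.

\begin{lemma}\label{box}
Let $v_1,\ldots,v_n$ be a basis of $\R^n$, and let $r_1\leq\cdots\leq r_n$
satisfy $\|v_i\|_1\leq r_i$. After a suitable permutation of the coordinates,
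every $x\in\R^n$ is congruent modulo $\Z v_1+\cdots+\Z v_n$ to a point $y$ with
$|y_i|\leq2^{i-1}r_i$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let
$\ell(x)=a_1x_1+\cdots+a_nx_n$ be a nonzero linear form vanishing at
$v_1,\ldots,v_{n-1}$. Permuting the coordinates and rescaling $\ell$, we may
assume that $a_n=1$ and $|a_i|\leq1$ for all $i$. Deleting the last coordinate
is injective on $\ker\ell$ and does not increase $\|\cdot\|_1$. So the induction
hypothesis applies to the images of $v_1,\ldots,v_{n-1}$ in $\R^{n-1}$, and we
permute the first $n-1$ coordinates as it prescribes.

Now let $x\in\R^n$. As $0<|\ell(v_n)|\leq r_n$, we can subtract an integer
multiple of $v_n$ from $x$ to achieve $|\ell(x)|\leq r_n$. By the induction
hypothesis we can then subtract an integer combination of $v_1,\ldots,v_{n-1}$
to reach a point $y$ with $|y_i|\leq2^{i-1}r_i$ for $i<n$. The second step does
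not change the value of $\ell$, and therefore
\[
|y_n|\leq|\ell(y)|+\sum_{i<n}|y_i|
\leq r_n+\sum_{i<n}2^{i-1}r_n=2^{n-1}r_n. \qedhere
\]
\end{proof}

\begin{lemma}\label{count}
Let $B\subseteq\R^n$ be compact and convex, with $0\in B$ and $\Lambda+B=\R^n$.
Then every bounded measurable set $A\subseteq\R^n$ satisfies
\[
\left||A\cap\Lambda|-\frac{\Vol(A)}{\det\Lambda}\right|
\leq\frac{\Vol(\bd(A)+B)}{\det\Lambda}.
\]
\end{lemma}

\begin{proof}
Each coset of $\Lambda$ meets $B$ in a nonempty finite set, from which we select
the lexicographically smallest point. The selected points form the Borel set
$F=B\setminus\bigcup_v(B+v)$, where $v$ runs over the lexicographically positive
vectors of $\Lambda$. Thus $F$ is a measurable fundamental domain, and
$E=(A\cap\Lambda)+F$ has volume $|A\cap\Lambda|\det\Lambda$.

It suffices to show that a point $x$ lying in exactly one of $A$ and $E$ belongs
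to $\bd(A)+B$. Write $x=v+f$ with $v\in\Lambda$ and $f\in F$. Since $x\in E$ is
equivalent to $v\in A$, exactly one of $x$ and $v$ lies in $A$. The segment
joining them thus contains a point $x-tf$ of $\bd(A)$, with $0\leq t\leq1$. As
$tf\in B$, the claim follows.
\end{proof}

\section{O-minimal structures}\label{ominimal}

A set described in terms of definable sets and polynomial inequalities, using
finitely many logical connectives and quantifiers over $\R$, is again definable.
Indeed, connectives correspond to boolean operations and existential quantifiers
to projections; see \cite[Chapter 1]{vdD}.

\emph{Cells} are defined inductively, starting from the one-point space $\R^0$.
A cell in $\R^{n+1}$ is either the graph of a continuous function $f:C\to\R$, or
a band
\[
\{(x,t)\in C\times\R:f(x)<t<g(x)\}
\]
between continuous functions $f<g$ on $C$. In both cases $C$ is a cell in $\R^n$
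and the functions have definable graphs; for a band we also allow $f=-\infty$ and
$g=+\infty$. The only theorem on o-minimal structures needed for Theorem
\ref{main} is the following weak form of cell decomposition
\cite[Chapter 3, (2.11)]{vdD}.

\begin{theorem}\label{cells}
Every definable set is a finite union of cells.
\end{theorem}

\begin{lemma}\label{null}
Let $A\subseteq\R^n$ be bounded and definable. Then $\Vol(\bd(A))=0$. Moreover,
for every $I\subseteq[n]$ the volume $V_I(A)$ exists, and
$V_I(\bd(A))\leq V_I(A)$.
\end{lemma}

\begin{proof}
By induction, every cell is open or has measure zero: a band over an open cell
is open, while a graph over an open cell, and any cell over a cell of measure
zero, has measure zero. Write $A$ and $\R^n\setminus A$ as finite unions of
cells. None of the open ones meets $\bd(A)$, so $\Vol(\bd(A))=0$. In particular,
$A$ is measurable and has the same volume as its closure $\cl(A)$. For
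$I\neq\emptyset$ the same applies to the definable set $\pi_I(A)$, and it
remains to note that the compact set $\pi_I(\bd(A))$ lies in $\cl(\pi_I(A))$.
\end{proof}

For $b\in[0,\infty)^n$ we put $B(b)=[-b_1,b_1]\times\cdots\times[-b_n,b_n]$.
Note that some of the $b_i$ may be zero.

\begin{lemma}\label{uniform}
For every definable family $Z\subseteq\R^{m+n}$ there is an integer $h$ which is
a Davenport constant for all the sets $\bd(Z_T)+B(b)$, with $T\in\R^m$ and
$b\in[0,\infty)^n$.
\end{lemma}

\begin{proof}
Fix $I\subseteq[n]$ and $k\in I$. Let $S$ be the set of
$(T,b,y,t)\in\R^m\times[0,\infty)^n\times\R^n\times\R$ for which there exists
$x\in\bd(Z_T)$ with
\[
|t-x_k|\leq b_k\quad\text{and}\quad
|y_i-x_i|\leq b_i\ \text{ for all }i\in I\setminus\{k\}.
\]
The condition $x\in\bd(Z_T)$ says that for every $\varepsilon>0$ there are
$u,u'$ within distance $\varepsilon$ of $x$ with $(T,u)\in Z$ and
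$(T,u')\notin Z$. Hence $S$ is definable, and so it is a union of finitely many
cells, say $h_{I,k}$. The fiber of a cell over $(T,b,y)$ is empty or an
interval, so $S_{(T,b,y)}\subseteq\R$ is a union of at most $h_{I,k}$ intervals.
As $y$ varies, these fibers are exactly the intersections of
$\pi_I(\bd(Z_T)+B(b))$ with the lines parallel to the $x_k$-axis. Any positive
integer $h\geq\max_{I,k}h_{I,k}$ will do.
\end{proof}

\section{A geometric inequality}\label{geomineq}

\begin{proposition}\label{tube}
Let $K\subseteq\R^n$ be compact, and suppose that $h$ is a Davenport constant
for $K+B(b)$ for every $b\in[0,\infty)^n$. Then, for every such $b$,
\[
\Vol(K+B(b))\leq\sum_{I\subseteq[n]}V_I(K)\prod_{i\notin I}(2hb_i).
\]
\end{proposition}

\begin{proof}
For $0\leq k\leq n$ consider the compact set $K_k=K+B(b_1,\ldots,b_k,0,\ldots,0)$.
Let $k\in I\subseteq[n]$, and let $L$ be a line in $\R^{|I|}$ parallel to the
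$x_k$-axis. The set $L\cap\pi_I(K_{k-1})$ consists of at most $h$ intervals, and
$L\cap\pi_I(K_k)$ is obtained by prolonging each of them by $b_k$ at both ends.
So the length grows by at most $2hb_k$. Moreover, both sets are empty unless $L$
lies over a point of $\pi_{I\setminus\{k\}}(K_{k-1})$. By Fubini's theorem,
\begin{equation}\label{step}
V_I(K_k)\leq V_I(K_{k-1})+2hb_k\,V_{I\setminus\{k\}}(K_{k-1}).
\end{equation}
Now put
\[
s_k=\sum_{[k]\subseteq I\subseteq[n]}V_I(K_k)\prod_{i\notin I}(2hb_i),
\]
where $[0]=\emptyset$. When $I$ runs over the sets containing $[k]$, the sets
$I$ and $I\setminus\{k\}$ together run exactly once over the sets containing
$[k-1]$. Thus (\ref{step}) gives $s_k\leq s_{k-1}$. Hence $s_n\leq s_0$, which is
the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Choose linearly independent $v_1,\ldots,v_n\in\Lambda$ with $|v_i|=\lambda_i$,
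and apply Lemma \ref{box} with $r_i=\sqrt n\,\lambda_i$. In the original
coordinates, it yields a rearrangement $\mu_1,\ldots,\mu_n$ of
$\lambda_1,\ldots,\lambda_n$ such that
\[
\Lambda+B(b)=\R^n,\qquad\text{where }b_i=2^{n-1}\sqrt n\,\mu_i.
\]
Let $h$ be as in Lemma \ref{uniform}, and put $\kappa=2^n\sqrt n\,h$, so that
$2hb_i=\kappa\mu_i$. We use Lemma \ref{count} with $A=Z_T$, and then Proposition
\ref{tube} with $K=\bd(Z_T)$. By Lemma \ref{null}, the term with $I=[n]$
vanishes, and $V_I(K)\leq V_I(Z_T)$ for the others. Therefore
\[
\left||Z_T\cap\Lambda|-\frac{\Vol(Z_T)}{\det\Lambda}\right|
\leq\frac{\Vol(\bd(Z_T)+B(b))}{\det\Lambda}
\leq\frac{\kappa^n}{\det\Lambda}\sum_{I\subsetneq[n]}V_I(Z_T)\prod_{i\notin I}\mu_i.
\]
Set $c_Z=(2\kappa)^n/\omega_n$, which depends only on $Z$. Since
$\mu_1\cdots\mu_n=\lambda_1\cdots\lambda_n$, we get from (\ref{minkowski}) that
\begin{equation}\label{refined}
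\left||Z_T\cap\Lambda|-\frac{\Vol(Z_T)}{\det\Lambda}\right|
\leq c_Z\sum_{I\subsetneq[n]}\frac{V_I(Z_T)}{\prod_{i\in I}\mu_i}.
\end{equation}
Finally, $\prod_{i\in I}\mu_i\geq\lambda_1\cdots\lambda_{|I|}$, and Theorem
\ref{main} follows on grouping the terms according to $|I|$. \qed

\begin{remark}
The comparison of projections in \cite[Proposition 6.1]{BW} was not needed
above, but it too follows from Proposition \ref{tube}. Let $0<j<n$, and let $P$
range over the orthogonal projections of rank $j$. As in \cite{BW}, definable
choice \cite[Chapter 6, (1.2)]{vdD} provides a definable family of sets
$Y=Y_{(T,P)}\subseteq Z_T$ which $P$ maps bijectively onto $P(Z_T)$. Definable
maps do not increase dimension \cite[Chapter 4, \S1]{vdD}, so $Y$ and its
projections have dimension at most $j$. Hence $Y\subseteq\bd(Y)$, and $V_I(Y)=0$
for $|I|>j$. Over each point of $P(Z_T)$, the set
$\bd(Y)+B(\varepsilon,\ldots,\varepsilon)$ contains an $(n-j)$-dimensional ball of
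radius $\varepsilon$. If $h'$ is the constant of Lemma \ref{uniform} for the new
family, then Fubini's theorem, Proposition \ref{tube} and Lemma \ref{null} give
\[
\omega_{n-j}\,\varepsilon^{n-j}\Vol_j(P(Z_T))
\leq\sum_{k=0}^{j}(2h'\varepsilon)^{n-k}V_k(Z_T).
\]
Dividing by $\varepsilon^{n-j}$ and letting $\varepsilon\to0$, we obtain
$\Vol_j(P(Z_T))\leq(2h')^{n-j}V_j(Z_T)/\omega_{n-j}$ for all $T$ and $P$.
\end{remark}

\end{document}
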